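# Decoherence and Weak Localization in Conductors of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze interaction-induced decoherence in a disordered conductor of arbitrary shape and composition, averaging over diffusive paths to all orders in the fluctuating field. For Nyquist noise we construct a closed expression which involves only classical one-particle diffusion. We prove that the exact volume-averaged weak localization correction of any conductor lies between one half of this expression and the expression itself. For homogeneous networks we also determine the decay rate of the Cooperon within a factor of two and show that $\hbar/\tau_\varphi\le\pi k_BT|\delta\sigma|/\sigma$. For quantum noise with the Pauli-blocked spectrum we prove matching upper and lower bounds on $1/\tau_\varphi$ in any metallic conductor of spectral dimension $0<d<4$, integer or not. With this spectrum no geometry produces saturation of $\tau_\varphi$.

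## I. Introduction

The saturation of the decoherence time $\tau_\varphi$ seen in gold wires [1], its absence in very pure samples [2], and the geometry dependence found in networks [3] raise a common question. How much coherence does the Coulomb interaction destroy in a given piece of metal?

Altshuler, Aronov and Khmelnitskii [4] reduced this problem to diffusion in the Nyquist field of the other electrons. For a uniform sample of dimension $d\le2$ they found, up to a logarithm at $d=2$,

$$1/\tau_\varphi\propto T^{2/(4-d)}.\tag{1}$$

Golubev and Zaikin [5] derived an influence functional for the quantum problem and concluded that $\tau_\varphi$ stays finite at $T=0$. Their evaluation of this functional rests on two steps. The real part of the action, which carries the Pauli factors, is discarded. The path average of the remaining exponential is replaced by the exponential of the average.

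The first step has since been corrected. When recoil is kept, the Pauli factors remove the noise at frequencies above $T$ [6,7], and the resulting action is known for any geometry [8]. The path average is much less well understood. Three kinds of results are available.

(i) For Nyquist noise there are exact solutions for the uniform wire [4] and the isolated ring [9,10], and asymptotic results for several regular networks [11].

(ii) For networks of quantum dots, Kupferschmidt and Brouwer [12] derived an exact linear system with one unknown for each pair of dots, and evaluated it for two dots. It is Eq. (9) below.

(iii) For general shapes, and for the quantum spectrum, one exponentiates the first order or imposes a self-consistent infrared cutoff [7,8]. To our knowledge no error bound is known for either procedure. We will see that both can be wrong by an arbitrarily large factor.

Our aim is to control the path average without a small coupling constant and without any symmetry of the sample. The main result, Eq. (21), gives the Nyquist problem for **every** conductor a one-particle solution that is accurate within a factor of two. Equations (24), (25) and (31) give the corresponding results for the decoherence rate, the last two with quantum noise included. We take the action from the literature; all bounds derived from it are rigorous.

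Section II defines the action and establishes two properties of the noise. Section III treats the weak localization correction. Section IV treats the decoherence time and works out examples. Section V discusses the consequences and limits of the results. Two longer calculations are placed in the Appendices.

## II. Influence Functional for a Network

### A. Cooperon and effective action

We set $\hbar=k_B=1$ and divide the conductor into a finite connected network of at least two cells. Cell $x$ has $m_x>0$ states per unit energy and spin, and the bond $\langle xy\rangle$ has conductance $2e^2c_{xy}$. These numbers are arbitrary. None of the constants below depends on the number of cells, so the results are unaffected by refining the mesh. Diffusion is generated by

$$(Lf)_x=\frac1{m_x}\sum_yc_{xy}(f_x-f_y).\tag{2}$$

Escape into leads and extrinsic phase breaking are described by a rate $\kappa_x\ge0$, and we write $L_\kappa=L+\kappa$.

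All kernels and scalar products refer to the measure $m$. Thus $(Xf)_x=\sum_yX_{xy}m_yf_y$, the unit operator has kernel $\delta(x,y)=\delta_{xy}/m_x$, and $(X,Y)=\sum_{xy}m_xm_yX_{xy}Y_{xy}$. The volume average is $\overline X=\Omega^{-1}\mathrm{Tr}X$, where $\mathrm{Tr}X=\sum_xm_xX_{xx}$ and $\Omega=\sum_xm_x$. Functions of $x$ are identified with multiplication operators. The diffusion kernel is $p_t=e^{-tL}$.

Let $\mathcal P(f)$ be the quadratic form for the Joule heat of a potential $f$, including the contacts to grounded leads. It satisfies

$$\sum_{\langle xy\rangle}c_{xy}(f_x-f_y)^2\le\mathcal P(f)\le(f,L_\kappa f).\tag{3}$$

Choose functions $V_n$ forming an orthonormal basis for $\mathcal P$, modulo constants if there are no leads. The classical resistance between two cells is $R/2e^2$, where

$$R(x,y)=\max_f\frac{(f_x-f_y)^2}{\mathcal P(f)}=\sum_n[V_n(x)-V_n(y)]^2 .\tag{4}$$

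A closed path $r_s$, $|s|\le t/2$, interferes with its time reverse with weight $e^{-S}$, where [7,8]

$$S=\frac T2\sum_n\iint_{-t/2}^{t/2}ds\,ds'\,\delta_T(s-s')v_n(s)v_n(s'),\qquad v_n(s)=V_n(r_s)-V_n(r_{-s}).\tag{5}$$

The energy-averaged, Pauli-blocked kernel has the Fourier transform

$$\hat\delta_T(\omega)=\left[\frac{\omega/2T}{\sinh(\omega/2T)}\right]^2 .\tag{6}$$

It is the convolution of $(\pi T/2)\,\mathrm{sech}^2(\pi Ts)$ with itself. Hence $\delta_T$ is a probability density, with second moment $1/6T^2$. Nyquist noise corresponds to $\delta_T(s)\to\delta(s)$ and will be marked by a superscript $N$.

Let $C_t(x,x)$ be the sum of $e^{-S}$ over closed paths from $x$, with the weights generated by $L_\kappa$. The local correction to the conductivity is

$$\frac{\delta\sigma(x)}{\sigma(x)}=-\frac{\psi_{xx}}\pi,\qquad\psi=\int_0^\infty C_t\,dt .\tag{7}$$

For a two-terminal diffusive sample, the relative correction to the conductance is the average of (7) weighted by the local Joule heat [13]. It equals $-\overline\psi/\pi$ when the dissipation is uniform.

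The two halves of the path, $x_s=r_s$ and $y_s=r_{-s}$, are independent walks which start from a common point. Since $v_n$ is odd,

$$S=T\sum_n\iint_0^{t/2}ds\,ds'\,[\delta_T(s-s')-\delta_T(s+s')]\,v_n(s)v_n(s').\tag{8}$$

For Nyquist noise this becomes $T\int_0^{t/2}R(x_s,y_s)\,ds$. The Feynman–Kac formula then gives $C^N_t=e^{-tH/2}\delta$ and

$$H\psi^N=2\delta,\qquad (H\chi)_{xy}=(L_\kappa\chi+\chi L_\kappa)_{xy}+TR(x,y)\chi_{xy}.\tag{9}$$

For $T>0$ the operator $H$ is positive definite and its off-diagonal elements are nonpositive. Therefore all elements of $H^{-1}$ are nonnegative.

Finally, $0\le\hat\delta_T\le1$ implies $0\le S\le S^N$ on every path, so

$$\psi_{xx}\ge\psi^N_{xx}.\tag{10}$$

### B. Two properties of the noise

Let $E_x\ge0$ be such that $g=(L_\kappa+E)^{-1}$ exists. Replacing $\mathcal P(f)$ in (4) by the larger form $(f,g^{-1}f)$ gives Rayleigh's monotonicity law,

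$$R(x,y)\ge g_{xx}+g_{yy}-2g_{xy}.\tag{11}$$

The second property bounds the noise from above. For any real kernel $X$,

$$(X[L,V_n]X^{\mathsf T})_{uv}=\sum_{\langle xy\rangle}c_{xy}[V_n(x)-V_n(y)]\,j_{xy},\qquad j_{xy}=X_{ux}X_{vy}-X_{uy}X_{vx}.$$

The sum over $n$ of the squares of these quantities equals $\max_f\big[\sum c_{xy}(f_x-f_y)j_{xy}\big]^2/\mathcal P(f)$. By (3) and the Cauchy–Schwarz inequality, this is at most $\sum c_{xy}j_{xy}^2$. Summing over $u,v$ with weight $m_um_v$, we obtain

$$\sum_n\|X[L,V_n]X^{\mathsf T}\|^2\le2\sum_{\langle xy\rangle}c_{xy}(a_{xx}a_{yy}-a_{xy}^2),\qquad a=X^{\mathsf T}X .\tag{12}$$

Because $a_{xx}a_{yy}-a_{xy}^2\le a_{xx}(a_{xx}+a_{yy}-2a_{xy})$, we also have

$$\sum_n\|X[L,V_n]X^{\mathsf T}\|^2\le2\,(\max_xa_{xx})\,\mathrm{Tr}(La).\tag{13}$$

These inequalities will be used together with two identities: $(\chi,R\chi)=\sum_n\|[V_n,\chi]\|^2$, where $R$ multiplies elementwise, and $[V_n,g]=g[L,V_n]g$. The second holds however $E$ and $\kappa$ vary in space.

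## III. Weak Localization Correction

### A. Self-consistent equations

We fix the local rate $E_x$ by

$$E_x=Tg_{xx},\qquad g=(L_\kappa+E)^{-1}.\tag{14}$$

This is a local form of the usual self-consistent cutoff. It is the condition for a minimum of the strictly convex function $\sum_xm_xE_x^2/2T-\ln\det(L_\kappa+E)$ on the set where $L_\kappa+E$ is positive definite. The function diverges at the boundary of this set and at infinity, so there is exactly one solution in the set. All $g_{xy}$, and hence all $E_x$, are positive.

Equation (14) ignores the fact that two paths at the same point feel the same potential. To restore it we introduce the symmetric operator

$$(Kf)_x=T(gfg)_{xx}=T\sum_yg_{xy}^2\,m_yf_y .\tag{15}$$

From $gEg=g-gL_\kappa g$ we find $(KE)_x=E_x-T(gL_\kappa g)_{xx}<E_x$. Equality would require $\kappa=0$ and a constant column $g_{x\cdot}$, which contradicts $(L+E)g=\delta$. Since $K$ has positive elements, its norm is less than one. We can therefore define

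$$W=(1-K)^{-1}E,\qquad\tilde\psi=g+gWg .\tag{16}$$

The kernel $\tilde\psi$ is positive definite, and its diagonal is $\tilde\psi_{xx}=(E+KW)_x/T=W_x/T$.

### B. Upper bound

Using $L_\kappa g=\delta-Eg$ we find

$$(H\tilde\psi)_{xy}=2\delta(x,y)+(W_x+W_y)g_{xy}+[TR(x,y)-E_x-E_y]\,\tilde\psi_{xy}.$$

By (11) and (14), the square bracket is at least $-2Tg_{xy}$. Hence

$$(H\tilde\psi-2\delta)_{xy}\ge Tg_{xy}\,(\tilde\psi_{xx}+\tilde\psi_{yy}-2\tilde\psi_{xy})\ge0 .\tag{17}$$

Applying $H^{-1}$, which preserves positivity, gives

$$\psi^N_{xy}\le\tilde\psi_{xy}\quad\text{for all }x,y .\tag{18}$$

### C. Lower bound

The Cauchy–Schwarz inequality and (9) give, for any real kernel $\chi\ne0$,

$$\mathrm{Tr}\,\psi^N=2(\delta,H^{-1}\delta)\ge\frac{2(\mathrm{Tr}\chi)^2}{(\chi,H\chi)} .\tag{19}$$

We choose

$$\chi=\sqrt w\,g\sqrt w,\qquad w=(1-K)^{-1}1 .$$

Since $K$ is symmetric, $\mathrm{Tr}\chi=(w,E)/T=(1,W)/T=\mathrm{Tr}\,\tilde\psi$.

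In an inhomogeneous sample the variation of $w$ costs kinetic energy. In Appendix A we show that this cost is always outweighed by a negative gradient term contained in (12). The outcome is

$$\tfrac12(\chi,H\chi)\le2\,\mathrm{Tr}\,\tilde\psi-\mathrm{Tr}\,g .\tag{20}$$

Write $Z=\overline{\tilde\psi}$ and $Z_0=\overline g$, so that $0<Z_0<Z$. Combining (18)–(20), we arrive at

$$\boxed{\;\max\Big(Z_0,\frac Z2\Big)\le\frac{Z^2}{2Z-Z_0}\le\overline{\psi^N}\le Z\;}\tag{21}$$

This holds for every network, every $\kappa_x\ge0$ and every $T>0$. By (10), the lower bounds also hold for the quantum spectrum (6).

## IV. Decoherence Time

In this section the sample has no leads and $\kappa$ is uniform. Two rates are of interest. One is the asymptotic decay rate $\Gamma=-\lim_{t\to\infty}t^{-1}\ln\overline{C_t}$ at $\kappa=0$. The other is obtained, as in experiment, by fitting the correction with a constant rate:

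$$\overline\psi=\overline{(L+\kappa+1/\tau_\varphi)^{-1}} .\tag{22}$$

### A. Homogeneous networks

We call a network homogeneous if $p_t(x,x)$ is independent of $x$ for all $t$. Examples are periodic lattices of equivalent cells with arbitrary couplings, including anisotropic lattices and cylinders. Define the density of diffusion modes by $\overline{f(L)}=\int f(\varepsilon)\,dN(\varepsilon)$, and define $E_*>0$ and $\gamma_N$ by

$$T\int\frac{dN(\varepsilon)}{(\varepsilon+E_*)^2}=1,\qquad\gamma_N=T\int\frac{\varepsilon\,dN(\varepsilon)}{(\varepsilon+E_*)^2}.\tag{23}$$

The zero mode guarantees that $E_*$ exists.

Take $\kappa=0$, $g=(L+E_*)^{-1}$ and $q=g^2$. Then $0<q_{xy}\le q_{xx}=1/T$ and $\gamma_N=Tg_{xx}-E_*$. The ground state of $H$ is positive, so its eigenvalue is $2\Gamma^N$. From (11),

$$\frac{(Hq)_{xy}}{q_{xy}}=\frac{2g_{xy}}{q_{xy}}-2E_*+TR(x,y)\ge2Tg_{xy}-2E_*+2T(g_{xx}-g_{xy})=2\gamma_N .$$

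Taking the scalar product of $Hq\ge2\gamma_Nq$ with the ground state gives $\Gamma^N\ge\gamma_N$. This is Barta's argument [14].

For the opposite bound we use $g$ as a trial function. Equation (13) gives $(g,Hg)\le4\,\mathrm{Tr}(Lq)=4\gamma_N\|g\|^2$. Thus

$$\boxed{\;\gamma_N\le\Gamma^N\le2\gamma_N\;}\tag{24}$$

In a homogeneous network the solution $E$ of (14) is constant. The bound $\overline\psi\ge Z_0$ then means $1/\tau_\varphi\le E=TZ_0\le T\overline\psi$. For both kinds of noise and any uniform $\kappa$ we obtain, restoring units,

$$\frac\hbar{\tau_\varphi}\le\pi k_BT\,\frac{|\delta\sigma|}\sigma .\tag{25}$$

### B. Quantum noise

We return to arbitrary networks and now exploit the frequency cutoff in (6). Since $\sinh^2z\ge z^2(1+z^2/3)$, we have

$$\hat\delta_T(\omega)\le\frac{\theta^2}{\theta^2+\omega^2},\qquad\theta=\sqrt{12}\,T .$$

So $S$ can only increase if we replace $\delta_T$ by $(\theta/2)e^{-\theta|s|}$. After this replacement the second term in (8) is minus a sum of squares, and dropping it increases $S$ again. Consequently

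$$e^{-S}\ge\Big\langle\exp i\sum_n\int_0^{t/2}\xi_n(s)v_n(s)\,ds\Big\rangle ,$$

where the $\xi_n$ are independent Ornstein–Uhlenbeck processes with correlator $T\theta e^{-\theta|s-s'|}$.

The process $(x,y,\xi)$ is Markovian and reversible. Let $\mathcal N\ge0$ be the relaxation operator of $\xi$, so that $\mathcal N\xi_n=\theta\xi_n$. Let $\mathcal D$ be the sum of $\mathcal N$ and the operators $L_\kappa$ for the two walkers, and let $\Phi=\sum_n\xi_n[V_n(x)-V_n(y)]$. For $\kappa>0$ the Feynman–Kac formula gives

$$\mathrm{Tr}\,\psi\ge2\,\mathrm{Re}(\delta,u)=2(u,\mathcal Du),\qquad u=(\mathcal D-i\Phi)^{-1}\delta ,$$

where scalar products now include the stationary average over $\xi$. For a real kernel $\chi$ independent of $\xi$ we have $\mathrm{Tr}\chi=((\mathcal D+i\Phi)\chi,u)$. The Cauchy–Schwarz inequality yields

$$\mathrm{Tr}\,\psi\ge\frac{2(\mathrm{Tr}\chi)^2}{(\chi,\mathcal D\chi)+(\Phi\chi,\mathcal D^{-1}\Phi\chi)} .\tag{26}$$

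Resolvent bounds of this type are familiar from the theory of driven diffusive systems [15].

Take $\chi=g=(L+\kappa+E)^{-1}$ with constant $E$, and put $q=g^2$. The first term in the denominator is $2\,\mathrm{Tr}\,g-2E\,\mathrm{Tr}\,q$. The second is at most

$$T\int_0^\infty ds\,\theta e^{-\theta s}\sum_n\big\|e^{-sL/2}[V_n,g]e^{-sL/2}\big\|^2\le2T\,(\max_xq_{xx})\,\mathrm{Tr}\frac{\theta Lq}{\theta+L},$$

where we used (13) with $X=e^{-sL/2}g$. If the denominator does not exceed $2\,\mathrm{Tr}\,g$, then $\overline\psi\ge\overline g$. Hence, for any network and any temperature,

$$\frac1{\tau_\varphi}\le E\quad\text{whenever}\quad E\ge T\,\frac{\max_xq_{xx}}{\overline q}\;\overline{\left(\frac{\theta Lq}{\theta+L}\right)} .\tag{27}$$

If the condition holds strictly at $\kappa=0$, the conclusion extends to $\kappa=0$ by continuity and monotone convergence.

To obtain a matching lower bound we assume that the conductor has a spectral dimension $d$, with $0<d<4$. By this we mean that there are constants $b>0$, $A\ge1$ and $t_1$ such that, for all $x$,

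$$\frac bA\,t^{-d/2}\le p_t(x,x)\le Ab\,t^{-d/2}\quad(1/T\le t\le t_1),\qquad\int_0^{1/T}t\,p_t(x,x)\,dt\le AbT^{d/2-2}.\tag{28}$$

No symmetry is required, and nothing is assumed about propagation between different points. Define $\gamma<T$ as the unique solution of

$$\gamma=T\,I(1/\gamma),\qquad I(\tau)=b\int_{1/T}^\tau s^{-d/2}ds .\tag{29}$$

We take $\kappa=0$ and make two further assumptions.

- The sample is metallic at the thermal length: $bT^{d/2-1}$ is small. By (29), this makes $\gamma/T$ small.
- The sample is larger than the coherence length: $\gamma t_1$ is large.

The thresholds for "small" and "large" depend only on $A$ and $d$. So do the positive constants $k_i$ below.

In Appendix B we show that (27) holds with $E=k_0\gamma$. We also show that the full non-Markovian path average obeys

$$\overline{C_t}\le k_1b\gamma^{d/2}e^{-k_2\gamma t}\qquad(t\ge2/\gamma),\tag{30}$$

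and that this forces $1/\tau_\varphi\ge k_3\gamma$. Therefore

$$\boxed{\;k_3\gamma\le1/\tau_\varphi\le k_0\gamma\;}\tag{31}$$

### C. Results

Solving (29), we find that up to factors depending only on $A$ and $d$,

$$\frac1{\tau_\varphi}\asymp\begin{cases}(bT)^{2/(4-d)},&0<d<2,\\ bT\ln(1/b),&d=2,\\ bT^{d/2},&2<d<4 .\end{cases}\tag{32}$$

For uniform samples with $d=1,2,3$ these are the accepted laws [4,6,7]. Here they hold to all orders in (5), and for irregular and fractal conductors as well. For example, the Sierpinski gasket has $d=2\ln3/\ln5$ [16], so its rate scales as $T^{\ln5/\ln(25/3)}\approx T^{0.76}$.

We next examine how tight (21) is. In a homogeneous network $K$ acts on constants as the number $K_0=T\overline{g^2}$, and (21) becomes

$$\frac{Z_0}{1-K_0^2}\le\overline{\psi^N}\le\frac{Z_0}{1-K_0}.\tag{33}$$

*Wire.* For a long continuous wire with conductivity $\sigma_1$, diffusion constant $D$ and $\kappa=0$, Eq. (14) gives $E=(e^2T\sqrt D/\sigma_1)^{2/3}$ and $K_0=1/2$. The bounds are $4/3\le\psi^N/Z_0\le2$. The exact value [4] is $-\mathrm{Ai}(0)/\mathrm{Ai}'(0)=1.372$, within 3% of the lower bound. The exact decay rate is $1.019E=1.62\gamma_N$, consistent with (24).

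*Film.* With a cutoff at the elastic time $\tau_e$, one has $K_0=1/\ln(1/E\tau_e)$. The two bounds in (33) merge as the logarithm grows.

*Two identical dots.* Let $\Delta=1/\Omega$, let $\varepsilon$ be the nonzero eigenvalue of $L$, and take $\kappa=0$. Then $R=4\Delta/\varepsilon$, and (9) gives

$$\psi^N_{xx}=\frac\varepsilon T+\frac{4\Delta}\varepsilon .$$

At $T=3\varepsilon^2/16\Delta$ we find $E=\varepsilon/2$, $K_0=5/6$ and $\psi^N/Z=7/12$. Thus the universal constant $1/2$ in (21) cannot be raised above $7/12$.

As $T\to\infty$ in this example, $\psi^N/Z\to1$ and $\Gamma^N/\gamma_N\to1$. The upper constant in (21) and the lower constant in (24) are therefore optimal. In the same limit the exact correction stays finite, because paths confined to one dot do not dephase [12]. By contrast, the self-consistent estimate $Z_0\le\sqrt{2\Delta/T}$ tends to zero. So does the exponentiated first order, whose exponent is $T$ times a positive function of $t$. Both standard approximations thus fail by an unbounded factor, which the operator $(1-K)^{-1}$ in (16) repairs.

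## V. Discussion

We have reduced the Nyquist problem in an arbitrary conductor to the one-particle equations (14)–(16), with an error of at most a factor of two. The reduction works because one classical operator governs both the motion of the electron and the correlations of the noise.

The results leave no room for the saturation proposed in Ref. [5] once the Pauli-blocked spectrum is adopted.

- For any sample with leads, $E_x\le T(L_\kappa^{-1})_{xx}$. Equations (10) and (21) then show that $\overline\psi$ tends to its noninteracting value as $T\to0$.
- For any fixed isolated sample, (27) gives $1/\tau_\varphi=O(T^2)$, in agreement with the perturbative law for quantum dots [17].
- For an extended sample, (32) applies. When $d\le2$ the correction keeps growing on cooling for as long as the sample is metallic and larger than the coherence length, so this mechanism does not stop the approach to strong localization.

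The spectrum used in Ref. [5] replaces (6) by $(\omega/2T)\coth(\omega/2T)\ge1$, which reverses inequality (10). The zero-temperature rate found there comes from this choice of spectrum.

Inequality (25) relates measurable quantities and contains no material parameters. In any homogeneous network it implies $T\tau_\varphi\gg1$ whenever the weak localization correction is small. A plateau in $\tau_\varphi$ that violates it must have a source other than the noise considered here.

The scope of the results is limited in four ways.

1. The action (5) is an input. Its Nyquist form has a microscopic derivation [4,12]. Its quantum form reproduces the first-order diagrams [7], and we have not derived it beyond that order. Triplet-channel interactions and higher-order localization corrections are not included.
2. The upper bound (18) is pointwise, but the lower bound in (21) concerns the volume average. For nonuniform dissipation, the guaranteed accuracy of the conductance correction worsens by the ratio of the largest to the smallest weight.
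3. For quantum noise, the two-sided result requires (28), and its constants are not optimized.
4. Aharonov–Bohm oscillations are not covered, since the proofs rely on positive path weights.

## Appendix A: Energy of the Trial Function

Put $F=\sqrt w$, $\chi=FgF$ and $a=gwg$. The equation $(1-K)w=1$ means that $Ta_{xx}=w_x-1$. With (14) it gives

$$(L_\kappa a)_{xx}=w_xg_{xx}-E_xa_{xx}=g_{xx}.\tag{A1}$$

For any function $f$ we have

$$\sum_xm_xf_x(La)_{xx}=\sum_{\langle xy\rangle}c_{xy}\,[f_x(a_{xx}-a_{xy})+f_y(a_{yy}-a_{xy})].\tag{A2}$$

The kinetic part of $\frac12(\chi,H\chi)$ is $\mathrm{Tr}(L_\kappa FaF)$. Its contribution from one bond is $c_{xy}(w_xa_{xx}+w_ya_{yy}-2F_xF_ya_{xy})$. Using (A2) with $f=w$, and then (A1), we get

$$\mathrm{Tr}(L_\kappa FaF)=\sum_xm_xw_xg_{xx}+\sum_{\langle xy\rangle}c_{xy}(F_x-F_y)^2a_{xy}.$$

Now $a_{xy}\le\sqrt{a_{xx}a_{yy}}\le F_xF_y/T$ and $4F_xF_y\le(F_x+F_y)^2$. Therefore

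$$\mathrm{Tr}(L_\kappa FaF)\le\mathrm{Tr}\chi+\frac1{4T}\sum_{\langle xy\rangle}c_{xy}(w_x-w_y)^2 .\tag{A3}$$

For the potential part we apply (12) with $X=Fg$, together with the identity

$$a_{xx}a_{yy}-a_{xy}^2=a_{xx}(a_{xx}-a_{xy})+a_{yy}(a_{yy}-a_{xy})-\tfrac34(a_{xx}-a_{yy})^2-\Big(a_{xy}-\frac{a_{xx}+a_{yy}}2\Big)^2 .$$

We drop the last square, use (A2) with $f_x=Ta_{xx}=w_x-1$, and note that $(La)_{xx}\le(L_\kappa a)_{xx}=g_{xx}$. This gives

$$\frac T2(\chi,R\chi)\le\mathrm{Tr}\chi-\mathrm{Tr}\,g-\frac3{4T}\sum_{\langle xy\rangle}c_{xy}(w_x-w_y)^2 .\tag{A4}$$

The sum of (A3) and (A4) proves (20).

## Appendix B: Bounds for Quantum Noise

Here $\lesssim$ and $\asymp$ hide constants that depend only on $A$ and $d$. We use the standard facts that $p_t(x,x)$ decreases with $t$ and that $0\le p_t(x,y)\le\max_zp_t(z,z)$.

### 1. Upper bound on the rate

Let $2/t_1\le E\le T/2$. From (28),

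$$q_{xx}=\int_0^\infty te^{-Et}p_t(x,x)\,dt\asymp bE^{d/2-2},$$

where the lower bound comes from the interval $1/E\le t\le2/E$. Hence $\max_xq_{xx}\lesssim\overline q$.

Next, $Lq\le g$ as functions of $L$, and

$$\overline{\left(\frac{\theta g}{\theta+L}\right)}\le\int_0^\infty\overline{p_t}\,e^{-Et}\min(\theta t,2)\,dt\lesssim bT^{d/2-1}+I(1/E)+bE^{d/2-1}\lesssim I(1/E).$$

The three terms come from $t<1/T$, $1/T<t<1/E$ and $t>1/E$. For $E\ge\gamma$ we have $TI(1/E)\le\gamma$. So (27) holds strictly for $E=k_0\gamma$ with $k_0$ large enough.

### 2. Decay of the Cooperon

Fix $M\ge1$ so large that

$$\eta=\frac1M\int_0^M(1+z)^{-d/2}dz\le\frac1{128A^2}.$$

Put $t_0=1/\gamma$, $\tau=t_0/M$ and $\beta=TI(\tau)$. Since $\gamma/T$ is small, we may assume $\tau\ge2/T$ and $A\beta\le T$. The integrand of $I$ is decreasing, so $\gamma/2M\le\beta\le\gamma$.

Introduce the kernel

$$h=\int_{1/T}^\tau p_s\,ds,\qquad0\le h_{xy}\le A\beta/T .$$

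Choose the $V_n$ to be eigenfunctions of $L$. Each mode contributes a nonnegative amount to (5), with weight $1/\varepsilon_n$. The corresponding eigenvalue of $h$ is at most $1/\varepsilon_n$. Hence $S$ can only decrease if in (8) we make the replacement

$$\sum_nv_n(s)v_n(s')\to h(x_s,x_{s'})+h(y_s,y_{s'})-h(x_s,y_{s'})-h(y_s,x_{s'}).$$

The part containing $\delta_T(s+s')$ then lowers $S$ by at most $2A\beta\int_0^\infty s\,\delta_T(s)\,ds\le1$. We also drop the nonnegative term $\delta_T(s-s')h(x_s,x_{s'})$. This leaves

$$S\ge Y-\int_0^{t/2}U(x_s,s)\,ds-1,$$

$$Y=T\iint_0^{t/2}\delta_T(s-s')h(y_s,y_{s'})\,ds\,ds',\qquad U(x,s)=2T\int_0^{t/2}\delta_T(s-s')h(x,y_{s'})\,ds' .$$

*The term $Y$.* Divide time into blocks of length $1/T$, and let $Y_j$ be the part of $Y$ with both times in block $j$. Then $Y\ge\sum_jY_j$ and $0\le Y_j\le A\beta/T\le1$.

For $0\le u\le1/T$, Eq. (28) gives $(p_uh)_{xx}\ge\beta/4AT$. The double integral of $\delta_T$ over one block is at least $(1-6^{-1/2})/T\ge1/2T$. The mean of $Y_j$, given the earlier path, is therefore at least $\beta/8AT$. Using $e^{-z}\le1-z/2$ for $0\le z\le1$ on successive blocks, we find

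$$\langle e^{-Y}\rangle\lesssim e^{-\beta t/32A}.\tag{B1}$$

*The term $U$.* Fix the path $y$. We have $0\le U\le2A\beta$. Whatever the starting point and starting time of the walk $x$, the mean of $U$ a time $u\le t_0$ later is at most

$$2T\max_{x,y}(p_uh)_{xy}\le2A\beta\,(1+u/\tau)^{-d/2}.$$

The mean of $\int U\,ds$ over any interval of length at most $t_0$ is thus at most $z=2A\eta\beta t_0\le\beta t_0/64A<1/2$.

Expanding the exponential in time-ordered integrals and using the Markov property bounds its mean by $\sum_kz^k\le e^{2z}$. This is Khasminskii's lemma [18]. At most $t/2t_0$ such intervals cover $[0,t/2-t_0]$, and together they contribute a factor of at most $e^{\beta t/64A}$.

On the final interval of length $t_0$ we use $U\le2A\beta$, which costs a factor of at most $e^{2A}$. The condition that $x$ end at $y_{t/2}$ gives a factor of at most $\max p_{t_0}\le Ab\gamma^{d/2}$.

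These bounds are uniform in the path $y$. Multiplying them by (B1) proves (30), with $k_2=1/(128AM)$.

### 3. Lower bound on the rate

For any $\lambda>0$,

$$\overline{(L+\lambda\gamma)^{-1}}-\overline\psi=\int_0^\infty\big(e^{-\lambda\gamma t}\,\overline{p_t}-\overline{C_t}\big)\,dt .$$

Choose a number $B$ with $2\le B\le\gamma t_1/2$. For $t<B/\gamma$ we use $\overline{C_t}\le\overline{p_t}$, so that the integrand is at least $-\lambda\gamma t\,\overline{p_t}$. For $t>B/\gamma$ we use (30) for the second term, and keep the first term only up to $t=2B/\gamma$. By (28), the integral is at least

$$b\gamma^{d/2-1}\Big[k_4e^{-2\lambda B}B^{1-d/2}-k_5\lambda B^{2-d/2}-k_6e^{-k_2B}\Big].$$

First choose $B$ so that the last term is smaller than $k_4B^{1-d/2}/2$. Then choose $\lambda$ small enough that the bracket is positive. Both choices depend only on $A$ and $d$. By (22), $1/\tau_\varphi\ge\lambda\gamma$, which completes the proof of (31).

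## References

[1] P. Mohanty, E. M. Q. Jariwala and R. A. Webb, Phys. Rev. Lett. **78**, 3366 (1997).

[2] F. Pierre *et al.*, Phys. Rev. B **68**, 085413 (2003).

[3] M. Ferrier *et al.*, Phys. Rev. Lett. **100**, 146802 (2008); arXiv:0707.3890.

[4] B. L. Altshuler, A. G. Aronov and D. E. Khmelnitskii, J. Phys. C **15**, 7367 (1982).

[5] D. S. Golubev and A. D. Zaikin, *Quantum decoherence and weak localization at low temperatures*, arXiv:cond-mat/9712203.

[6] I. L. Aleiner, B. L. Altshuler and M. E. Gershenson, Waves Random Media **9**, 201 (1999); arXiv:cond-mat/9808053.

[7] F. Marquardt, J. von Delft, R. A. Smith and V. Ambegaokar, Phys. Rev. B **76**, 195331 (2007); J. von Delft, F. Marquardt, R. A. Smith and V. Ambegaokar, *ibid.* **76**, 195332 (2007).

[8] M. Treiber, C. Texier, O. M. Yevtushenko, J. von Delft and I. V. Lerner, Phys. Rev. B **84**, 054204 (2011); arXiv:1105.0554.

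[9] T. Ludwig and A. D. Mirlin, Phys. Rev. B **69**, 193306 (2004).

[10] C. Texier and G. Montambaux, Phys. Rev. B **72**, 115327 (2005); arXiv:cond-mat/0505199.

[11] C. Texier, P. Delplace and G. Montambaux, Phys. Rev. B **80**, 205413 (2009); arXiv:0907.3133.

[12] J. N. Kupferschmidt and P. W. Brouwer, Phys. Rev. B **78**, 125313 (2008); arXiv:0805.2119.

[13] C. Texier and G. Montambaux, Phys. Rev. Lett. **92**, 186801 (2004); arXiv:cond-mat/0312060.

[14] J. Barta, C. R. Acad. Sci. Paris **204**, 472 (1937).

[15] C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, Commun. Math. Phys. **244**, 455 (2004).

[16] M. T. Barlow and E. A. Perkins, Probab. Theory Relat. Fields **79**, 543 (1988); O. D. Jones, Stochastic Process. Appl. **61**, 45 (1996).

[17] U. Sivan, Y. Imry and A. G. Aronov, Europhys. Lett. **28**, 115 (1994).

[18] R. Z. Khasminskii, Theory Probab. Appl. **4**, 309 (1959).
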